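\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kap}{\overline\kappa_{m,n}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The Hardy--Sobolev--Maz'ya inequality on $\Z^N$]
{A shorter proof of the dimension classification for the Hardy--Sobolev--Maz'ya inequality on $\Z^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji and Sheng proved that the sharp Hardy inequality on $\Z^n\times(\Z^m\setminus\{0\})$, with $n,m\geq1$ and $n+m\geq3$, admits a critical Sobolev remainder exactly when $m\leq8$, or $m=9$ and $n\geq14$. We give a shorter proof of this theorem. The remainder is obtained by averaging along monotone lattice paths and applying the Stein--Weiss inequality. The threshold $n=14$ comes from the bounds $11.88\leq c_9\leq11.9003$ for the Hardy constant of $\Z^9$, which we derive from a quadratic inequality, four elementary integrals and one table.
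\end{abstract}
\maketitle

\section{Introduction}

Let $n,m\geq1$ and $N=n+m\geq3$. Write the points of $\Z^N$ as $z=(x,y)\in\Z^n\times\Z^m$, and put $\Sigma=\Z^n\times\{0\}$ and $p=2N/(N-2)$. The subject of this paper is the Hardy--Sobolev--Maz'ya inequality
\begin{equation}\label{eq:HSM}
 Q(u):=\sum_{j=1}^N\sum_{z\in\Z^N}|u(z)-u(z-e_j)|^2
 -C_H(n,m)\sum_{z\notin\Sigma}\frac{|u(z)|^2}{|y|^2}
 \geq\kap\|u\|_{\ell^p(\Z^N)}^2
\end{equation}
for finitely supported functions $u$ that vanish on $\Sigma$. Here $C_H(n,m)$ is the largest constant for which $Q\geq0$, and $\kap\geq0$ is the largest constant for which \eqref{eq:HSM} holds. The question is whether $\kap$ is positive.

\subsection{Literature review}

In $\R^N$ the analogous constant is always positive, by a theorem of Maz'ya \cite{Mazya}. Its value and attainment were studied by Tertikas and Tintarev \cite{TT} and by Benguria, Frank and Loss \cite{BFL}.

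On the lattice the answer depends on the Hardy constant $c_m$ of $\Z^m\setminus\{0\}$, defined in \eqref{eq:cm}. Gupta \cite{Gupta} showed that $c_m$ grows linearly in $m$, unlike the Euclidean constant $(m-2)^2/4$. Lizama \cite{Lizama} proved that the two constants agree for $m=3,4$ and differ for $m\geq9$. Alpay \cite{Alpay}, who had independently treated $m=3$, proved that they agree for $5\leq m\leq8$; see also \cite{Lizama2}.

Ji and Sheng \cite{JS} settled the question for \eqref{eq:HSM}. They found the criterion
\begin{equation}\label{eq:criterion}
 \kap>0\quad\Longleftrightarrow\quad
 c_m>\Bigl(\frac{m-2}2\Bigr)^2-\Bigl(\frac nN\Bigr)^2,
\end{equation}
and estimated $c_m$ accurately enough to apply it in every dimension. Their paper also compares $\kap$ with the Sobolev constant and discusses attainment. We do not revisit those results.

\subsection{Main result}

We give a new proof of \cite[Theorem~1.1]{JS}, together with \eqref{eq:criterion}.

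\begin{theorem}[Ji--Sheng]\label{thm:main}
For $n,m\geq1$ with $n+m\geq3$, the constant $\kap$ is positive if and only if $m\leq8$, or $m=9$ and $n\geq14$.
\end{theorem}

No result of \cite{JS} is used. Apart from textbook facts, we quote the Stein--Weiss inequality \cite{SW} and, as is also done in \cite{JS}, the known values of $c_m$ for $m\leq8$.

\subsection{Difficulties and ideas of the proof}

We keep the plan of \cite{JS}, which has three parts:
\begin{itemize}
\item[(A)] proving the criterion \eqref{eq:criterion};
\item[(B)] proving $c_9>49/4-(14/23)^2=11.8794\ldots$;
\item[(C)] proving $c_9\leq49/4-(13/22)^2=11.9008\ldots$, and cruder upper bounds for $m\geq10$.
\end{itemize}
Given (A), these two bounds for $c_9$ are equivalent to the case $m=9$ of the theorem. Any proof therefore locates $c_9$ to about one part in a thousand, and ours still involves a finite computation. Its data are printed in Table~\ref{tab}.

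For (A), one needs a positive supersolution comparable to a power of $|y|$. We use barriers of the same kind as in \cite{JS}, but we simply take the minimum of a barrier and an arbitrary positive supersolution. The lower bound follows from a comparison argument in the manner of Agmon \cite{Agmon}. After the ground-state transformation, we average along random paths that move away from $\Sigma$. These come from P\'olya's urn, which Levin and Peres \cite{LP} used to prove transience. Since the paths never meet $\Sigma$, no extension across $\Sigma$ and no multilinear interpolation is needed, and all values of $m$ are treated together.

For (B), we use Alpay's method of reciprocal edge weights with a correction on a finite set \cite{Alpay}, as Ji and Sheng do. Our weight is the quadratic one that Alpay uses in dimensions five to seven, with other parameters and a shift. The simplification is that it is a cubic polynomial in one variable up to a small remainder, and the cubic can be summed exactly over the neighbours of a vertex. Only a quadratic inequality is left, in place of the polynomials of degree up to nine and the separate cases in \cite{JS}. The price is a correction on $45$ symmetry classes instead of $14$.

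Part (C) is the longest computation in \cite{JS}. The test function there is a continuous superposition of Gaussians plus four further Gaussians, two of them with quartic factors, and all their interactions have to be estimated. (Gaussian test functions appear earlier in \cite{Lizama}.) We keep the superposition, extend its range of widths, and add a finitely supported function. Every interaction term is then a finite sum over the classes already used for (B).

Section~\ref{sec:prelim} collects the Hardy constants and two inequalities on the lattice. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and $c_9$ is estimated in Appendix~\ref{sec:nine}. All functions are real valued. The letter $C$ denotes positive constants that may depend on $m$ and $n$, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The lattice graph and basic notation}

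Put $X=\Z^m\setminus\{0\}$, $\Omega=\Z^N\setminus\Sigma$, $\nu=(m-2)/2$ and $\br z=1+|z|$. Functions on $X$ or $\Omega$ are extended by zero, and $C_c$ denotes finite support. On any lattice we write $y\sim y'$ for nearest neighbours and set
\[
 \Delta f(y)=\sum_{y'\sim y}\bigl(f(y)-f(y')\bigr),\qquad
 E(f)=\sum_{\{y,y'\}}\bigl(f(y)-f(y')\bigr)^2.
\]
Sums over $\{y,y'\}$ run over edges, each counted once. On $\Z^m$, let
\begin{equation}\label{eq:cm}
 H(f)=\sum_{y\in X}\frac{f(y)^2}{|y|^2},\qquad
 c_m=\inf_{0\neq f\in C_c(X)}\frac{E(f)}{H(f)},\qquad
 q=E-c_mH,\qquad L=\Delta-\frac{c_m}{|y|^2}.
\end{equation}
Summing the identity $(hv-h'v')^2=hh'(v-v')^2+(h-h')(hv^2-h'v'^2)$ over the edges gives the standard ground-state formula (see, for example, \cite{KPP}). For any $h:X\to\R$ and $v\in C_c(X)$,
\begin{equation}\label{eq:gs}
 q(hv)=\sum_{\{y,y'\}\subset X}h(y)h(y')\bigl(v(y)-v(y')\bigr)^2+\sum_X h\,(Lh)\,v^2.
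\end{equation}

\subsection{The best constant for the Hardy inequality}

\begin{lemma}\label{lem:CH}
We have $C_H(n,m)=c_m$.
\end{lemma}

\begin{proof}
Applying the definition of $c_m$ to each slice $u(x,\cdot)$ gives $C_H(n,m)\geq c_m$. Conversely, let $u(x,y)=\chi(x)f(y)$, where $f\in C_c(X)$ and $\chi$ is the indicator function of a cube with $R^n$ points. The Hardy quotient of $u$ equals $\bigl(E(f)+2nR^{-1}\|f\|_2^2\bigr)/H(f)$. Now let $R\to\infty$.
\end{proof}

In view of this lemma, the computation that gave \eqref{eq:gs} also gives, for $h=h(y)$ and $v\in C_c(\Omega)$,
\begin{equation}\label{eq:GS}
 Q(hv)=\sum_{\{z,z'\}\subset\Omega}h(y)h(y')\bigl(v(z)-v(z')\bigr)^2+\sum_\Omega h\,(Lh)\,v^2.
\end{equation}

\begin{proposition}\label{prop:cm}
The following statements hold. In particular, $c_m\leq\nu^2$ for every $m$.
\begin{itemize}
\item[(i)] $c_m=\nu^2$ for $1\leq m\leq8$.
\item[(ii)] $11.88\leq c_9\leq11.9003$.
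\item[(iii)] $c_m<\nu^2-1$ for $m\geq10$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $m=1$ this is Hardy's classical inequality \cite[Theorem~326]{HLP}. For $m=2$, the restrictions to $X$ of $\min\{1,(2-|y|/R)_+\}$ have bounded $E$ and unbounded $H$ as $R\to\infty$, so $c_2=0$. The statement for $m=3,4$ is \cite[Theorem~1.1]{Lizama}, and for $5\leq m\leq8$ it is \cite[Theorem~2.1]{Alpay}.

(ii) is proved in Appendix~\ref{sec:nine}.

(iii) For $m\geq11$, take $f=5$ on $|y|^2=1$, $f=1$ on $|y|^2=2$, and $f=0$ elsewhere. Then
\[
 \frac{E(f)}{H(f)}=\frac{4m^2+56m+40}{m+49}<\frac{m(m-4)}4=\nu^2-1,
\]
because $m(m^2+29m-420)>160$.

For $m=10$, let $\rho(0)=1$, $\rho(\pm1)=0.4$, $\rho(\pm2)=0.06$, and $\rho=0$ elsewhere on $\Z$. Then $E(\rho)=0.9584$ and $\|\rho\|_2^2=1.3272$. Let $f(y)=\prod_j\rho(y_j)$ for $|y|>1$, $f(y)=0.6$ for $|y|=1$, and $f(0)=0$. The change from the pure product does not affect the energy of the edges at the origin, so
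\[
 E(f)=10\cdot0.9584\cdot1.3272^9+360\,(0.44^2-0.24^2)+20\,(0.54^2-0.34^2)<175.
\]
For $s\geq2$, the sum of $f^2$ over $|y|^2=s$ is the coefficient of $t^s$ in $(1+0.32t+0.0072t^4)^{10}$. Hence
\[
 H(f)>7.2+\frac{4.608}2+\frac{3.932}3+\frac{2.274}4+\frac{1.052}5+\frac{0.490}6>\frac{175}{15},
\]
and $c_{10}<15$.
\end{proof}

\subsection{Two inequalities on the lattice}

For $v\in C_c(\Omega)$ and $z\in\Omega$, put
\[
 |\nabla v|(z)=\sum_{z'\in\Omega,\ z'\sim z}|v(z)-v(z')|.
\]
As in \eqref{eq:GS}, edges that meet $\Sigma$ are left out.

\begin{lemma}\label{lem:paths}
For $v\in C_c(\Omega)$ and $z=(x,y)\in\Omega$,
\[
 |v(z)|\leq C\sum_{z'=(x',y'),\ |y'|\geq|y|}\br{z-z'}^{1-N}\,|\nabla v|(z').
\]
\end{lemma}

\begin{proof}
After reflections we may assume that all coordinates of $y$ are nonnegative. Consider the Markov chain $(W_k)$ on $\Z_{\geq0}^N$ with $W_0=0$ that moves from $w$ to $w+e_j$ with probability $(w_j+1)/(|w|_1+N)$. If $W_k$ takes every value with $|w|_1=k$ with the same probability $\pi_k$, then $W_{k+1}$ takes every value with $|w|_1=k+1$ with probability $\sum_j\pi_kw_j/(k+N)=\pi_k(k+1)/(k+N)$. By induction, the chain visits $w$ with probability
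\[
 \binom{|w|_1+N-1}{N-1}^{-1}\leq C\br w^{1-N}.
\]
The path $z+W_k$ stays in $\{|y'|\geq|y|\}\subset\Omega$ and eventually leaves the support of $v$. Thus $|v(z)|\leq\sum_k|\nabla v|(z+W_k)$. Take expectations.
\end{proof}

We shall use the following theorem of Stein and Weiss \cite{SW}. Suppose that $0<\lambda<d$, $1<r\leq p<\infty$, and
\[
 \beta<\frac dp,\qquad \beta'<d-\frac dr,\qquad \beta+\beta'\geq0,\qquad
 \frac1p=\frac1r+\frac{\lambda+\beta+\beta'}d-1.
\]
Then $f\mapsto|\xi|^{-\beta}\int|\xi-\xi'|^{-\lambda}|\xi'|^{-\beta'}f(\xi')\,d\xi'$ is bounded from $L^r(\R^d)$ to $L^p(\R^d)$. The next lemma follows by the usual iteration for product kernels; compare \cite{SaW}.

\begin{lemma}\label{lem:SW}
If $0\leq\beta<m/p$, the operator
\[
 TG(z)=\sum_{z'\in\Z^N}\br{z-z'}^{1-N}\frac{\br{y'}^\beta}{\br y^\beta}\,G(z')
\]
is bounded from $\ell^2(\Z^N)$ to $\ell^p(\Z^N)$.
\end{lemma}

\begin{proof}
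Take $d=m$, $r=2$, $\lambda=m(1-1/N)$ and $\beta'=-\beta$ in the Stein--Weiss theorem. If $\xi\in y+[\frac14,\frac34]^m$ and $\xi'\in y'+[\frac14,\frac34]^m$ with $y,y'\in\Z^m$, then $|\xi|\asymp\br y$, $|\xi'|\asymp\br{y'}$ and $|\xi-\xi'|\leq C\br{y-y'}$. Testing on nonnegative step functions carried by these cubes, we see that the kernel
\[
 \br{y-y'}^{-m(1-1/N)}\br{y'}^\beta\br y^{-\beta}
\]
defines a bounded operator $T_2:\ell^2(\Z^m)\to\ell^p(\Z^m)$. In the same way, $\br{x-x'}^{-n(1-1/N)}$ defines a bounded operator $T_1:\ell^2(\Z^n)\to\ell^p(\Z^n)$.

The kernel of $T$ is at most the product of these two kernels. As $p\geq2$, Minkowski's inequality gives, for $G\geq0$,
\[
 \|TG\|_p\leq\|T_1T_2G\|_p
 \leq C\bigl\|\|T_2G\|_{\ell^2_x}\bigr\|_{\ell^p_y}
 \leq C\bigl\|\|T_2G\|_{\ell^p_y}\bigr\|_{\ell^2_x}\leq C\|G\|_2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

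Put $\alpha=\nu+\sqrt{\nu^2-c_m}$. Since $m/p=\nu+n/N$, the criterion \eqref{eq:criterion} says that $\kap>0$ if and only if $\alpha<m/p$. Both implications rest on one supersolution.

\subsection{A positive supersolution}

\begin{lemma}\label{lem:h}
There is a function $h\asymp|y|^{-\alpha}$ on $X$ with $Lh\geq0$ on $X$. If $c_m<\nu^2$, then $Lh=0$ on $X$.
\end{lemma}

\begin{proof}
For $m=1$ take $h=|y|^{1/2}$. The binomial series gives $2-\sqrt{1+1/k}-\sqrt{1-1/k}\geq1/(4k^2)$ for $k\geq1$, so $Lh\geq0$. For $m=2$ take $h=1$ on $X$. From now on $m\geq3$, so $X$ is connected.

\emph{Step 1: there is $g>0$ with $Lg\geq0$.} This is the Agmon--Allegretto--Piepenbrink theorem \cite{KPP}, whose proof we recall. The restriction of $L$ to $\{0<|y|_\infty\leq R\}$ is a positive semidefinite matrix. By the Perron--Frobenius theorem it has a positive lowest eigenvector $g_R$, which we normalize by $g_R(e_1)=1$. On this set $Lg_R\geq0$, and hence $g_R(y')\leq2m\,g_R(y)$ for $y'\sim y$. A subsequence therefore converges pointwise to the required $g$.

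\emph{Step 2: truncation.} By Taylor's formula,
\begin{equation}\label{eq:taylor}
 L|y|^{-\gamma}=\bigl(\gamma(2\nu-\gamma)-c_m\bigr)|y|^{-\gamma-2}+O(|y|^{-\gamma-4}).
\end{equation}
The coefficient is zero for $\gamma=\alpha$ and negative for $\gamma=\alpha+1$. So there is $R\geq3$ such that
\[
 \Phi=|y|^{-\alpha}-|y|^{-\alpha-1}\qquad\text{and}\qquad\Psi=|y|^{-\alpha}+|y|^{-\alpha-1}
\]
satisfy $L\Psi\leq0\leq L\Phi$ for $|y|>R$. Choose $K$ with $K\Phi\geq g$ on $R-1<|y|\leq R$, and set
\[
 h=g\ \text{ for }|y|\leq R,\qquad h=\min\{g,K\Phi\}\ \text{ for }|y|>R.
\]
At each vertex, $h$ agrees with one of $g$ and $K\Phi$ that is a supersolution there and dominates $h$ at the neighbours. Thus $Lh\geq0$, and clearly $h\leq C|y|^{-\alpha}$.

\emph{Step 3: the lower bound.} Choose $\varepsilon>0$ with $\varepsilon\Psi\leq g$ on $0<|y|\leq R$. It suffices to show that $w=(\varepsilon\Psi-g)_+$ vanishes. We have $0\leq w\leq C|y|^{-\nu}$, and $Lw\leq L(\varepsilon\Psi-g)\leq0$ wherever $w>0$. Let $\eta=(1-\log|y|/\log M)_+$ with $M\geq2$. Apply \eqref{eq:gs} to $w\eta$ twice, first with the factor $g$ and then with the factor $w$:
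\[
 \sum_{\{y,y'\}\subset X}g(y)g(y')\Bigl(\frac{w\eta}g(y)-\frac{w\eta}g(y')\Bigr)^2
 \leq q(w\eta)\leq\frac C{(\log M)^2}\sum_{0<|y|\leq M+1}|y|^{-m}\leq\frac C{\log M}.
\]
Letting $M\to\infty$ shows that $w/g$ is constant. Since $w(e_1)=0$, we get $w=0$.

\emph{Step 4: the case $c_m<\nu^2$.} Here we meet the principle that a spectral gap implies criticality \cite[Lemma~5.4]{DKP}, and we argue directly. By \eqref{eq:gs} with the factor $|y|^{-\nu}$, and by \eqref{eq:taylor}, there are $\delta>0$ and a finite set $B\subset X$ such that
\[
 q(f)\geq\delta H(f)-C\sum_Bf^2,\qquad f\in C_c(X).
\]
Suppose that $Lh(y_0)>0$ for some $y_0$. By \eqref{eq:gs}, $q(f)$ then controls $f(y_0)^2$, as well as the squared difference of $f/h$ along any fixed edge of $X$. Joining the points of $B$ to $y_0$ by paths gives $\sum_Bf^2\leq Cq(f)$. Hence $q\geq\delta'H$ for some $\delta'>0$, contrary to the definition of $c_m$.
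\end{proof}

\subsection{The case $\alpha<m/p$}

\begin{proposition}\label{prop:pos}
If $\alpha<m/p$, then $\kap>0$.
\end{proposition}

\begin{proof}
Let $u\in C_c(\Omega)$, $v=u/h$ and $G=h|\nabla v|$. Since $h(y)\asymp h(y')$ for neighbours in $X$, formula \eqref{eq:GS} gives $\|G\|_2^2\leq CQ(u)$. Put $\beta=\max\{\alpha,0\}<m/p$. For $|y'|\geq|y|\geq1$ we have $h(y)/h(y')\leq C\br{y'}^\beta\br y^{-\beta}$, so Lemma~\ref{lem:paths} gives $|u|\leq C\,TG$. By Lemma~\ref{lem:SW}, $\|u\|_p^2\leq CQ(u)$.
\end{proof}

\subsection{The case $\alpha\geq m/p$}

As in \cite{JS}, we test with cutoffs of $h$.

\begin{proposition}\label{prop:zero}
If $\alpha\geq m/p$, then $\kap=0$.
\end{proposition}

\begin{proof}
In this case $c_m<\nu^2$, so $Lh=0$. For integers $R\geq2$, let $u_R=h(y)\min\{1,(2-|z|_\infty/R)_+\}$. By \eqref{eq:GS}, $Q(u_R)\leq CR^{n-2}\sum_{0<|y|_\infty\leq2R}|y|^{-2\alpha}$. Since $n-2-2n/p=2m/p-m$, it follows that
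\[
 \frac{Q(u_R)}{\|u_R\|_p^2}\leq
 C\Bigl(R^{2m/p-m}\sum_{0<|y|_\infty\leq2R}|y|^{-2\alpha}\Bigr)
 \Bigl(\sum_{0<|y|_\infty\leq R}|y|^{-p\alpha}\Bigr)^{-2/p}.
\]
Note that $2m/p<m$, and let $R\to\infty$. If $\alpha>m/p$, the first factor tends to zero and the second is bounded. If $\alpha=m/p$, the first is bounded and the second tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:pos} and~\ref{prop:zero} establish \eqref{eq:criterion}. Since $0<n/N<1$, Proposition~\ref{prop:cm} gives $\kap>0$ for $m\leq8$ and $\kap=0$ for $m\geq10$. For $m=9$, the threshold $49/4-(n/(n+9))^2$ decreases in $n$. It exceeds $11.9008$ at $n=13$ and is less than $11.8795$ at $n=14$. By Proposition~\ref{prop:cm}(ii), $\overline\kappa_{9,n}>0$ exactly when $n\geq14$.
\end{proof}

\appendix
\section{Estimates for $c_9$}\label{sec:nine}

We prove Proposition~\ref{prop:cm}(ii). Let $S=\{y\in\Z^9:0<|y|^2\leq16\}$. Under permutations and sign changes of the coordinates, $S$ splits into $45$ classes. We name a class by its nonzero absolute coordinates; for example, $[2^2,1^6]$ is the class of $(2,2,1,1,1,1,1,1,0)$.

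If $n_k$ coordinates of $y$ have absolute value $k$, the class of $y$ has $2^{9-n_0}\,9!/\prod_kn_k!$ elements. Among the $18$ neighbours of $y$, there are $2n_0$ in which a $0$ has become a $1$. For each $k\geq1$, there are $n_k$ in which a $k$ has become $k-1$, and $n_k$ in which it has become $k+1$. All finite sums below are evaluated from this rule and Table~\ref{tab}.

{\small
\begin{longtable}{lrr|lrr|rr}
\caption{The columns $d$, $v$, $r$ serve for the lower bound, and $\psi$, $\Delta\psi$ for the upper bound.}\label{tab}\\
\toprule
class&$|y|^2$&size&$d$&$v$&$r$&$\psi$&$\Delta\psi$\\\midrule
\endfirsthead
\toprule
class&$|y|^2$&size&$d$&$v$&$r$&$\psi$&$\Delta\psi$\\\midrule
\endhead
origin&0&1&&&&$-12500$&$-1338300$\\\midrule
$[1]$&1&18&6.12&6997323&9&61850&802968\\
$[1^2]$&2&144&12.06&2609371&452&19734&130306\\
$[1^3]$&3&672&14.04&1168341&221&6837&29124\\
$[1^4]$&4&2016&15.03&630531&54&2612&7188\\
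$[1^5]$&5&4032&15.624&389891&85&1052&1427\\
$[1^6]$&6&5376&16.02&264877&213&423&$-156$\\
$[1^7]$&7&4608&16.3028&192118&56&156&$-512$\\
$[1^8]$&8&2304&16.515&146010&5&39&$-540$\\
$[1^9]$&9&512&16.68&114839&134&$-11$&$-468$\\\midrule
$[2]$&4&18&15.03&1073671&116&7088&21033\\
$[2,1]$&5&288&15.624&558571&62&2744&5816\\
$[2,1^2]$&6&2016&16.02&336267&110&1132&1498\\
$[2,1^3]$&7&8064&16.3028&226138&176&490&249\\
$[2,1^4]$&8&20160&16.515&163980&144&213&$-120$\\
$[2,1^5]$&9&32256&16.68&125177&82&87&$-210$\\
$[2,1^6]$&10&32256&16.812&99118&77&29&$-199$\\
$[2,1^7]$&11&18432&16.92&80591&13&2&$-179$\\
$[2,1^8]$&12&4608&16.5001&66810&20&$-9$&$-127$\\\midrule
$[2^2]$&8&144&16.515&196711&210&529&456\\
$[2^2,1]$&9&2016&16.68&141863&83&242&63\\
$[2^2,1^2]$&10&12096&16.812&108514&117&112&$-38$\\
$[2^2,1^3]$&11&40320&16.92&86342&20&49&$-74$\\
$[2^2,1^4]$&12&80640&15.9903&70520&9&18&$-82$\\
$[2^2,1^5]$&13&96768&16.0268&58888&24&4&$-68$\\
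$[2^2,1^6]$&14&64512&12.0309&49889&3&$-2$&$-54$\\
$[2^2,1^7]$&15&18432&11.2690&42848&11&$-5$&$-58$\\\midrule
$[2^3]$&12&672&15.4805&75758&38&58&6\\
$[2^3,1]$&13&8064&15.4972&62262&51&26&$-26$\\
$[2^3,1^2]$&14&40320&14.1654&52290&6&10&$-43$\\
$[2^3,1^3]$&15&107520&13.4507&44644&19&3&$-30$\\
$[2^3,1^4]$&16&161280&9.1856&38674&3&0&$-24$\\
$[2^4]$&16&2016&6.1297&40635&32&0&$-104$\\\midrule
$[3]$&9&18&16.68&202700&190&797&1226\\
$[3,1]$&10&288&16.4113&139560&158&377&504\\
$[3,1^2]$&11&2016&16.5015&104022&128&189&254\\
$[3,1^3]$&12&8064&16.5740&81832&88&97&117\\
$[3,1^4]$&13&20160&16.6330&66758&89&50&67\\
$[3,1^5]$&14&32256&13.3283&55785&20&24&29\\
$[3,1^6]$&15&32256&12.6014&47422&127&11&5\\
$[3,1^7]$&16&18432&10.0858&40907&34&5&11\\\midrule
$[3,2]$&13&288&16.1034&72624&82&95&118\\
$[3,2,1]$&14&4032&15.4628&59510&38&49&68\\
$[3,2,1^2]$&15&24192&14.7831&50137&44&24&25\\
$[3,2,1^3]$&16&80640&7.0298&43177&14&10&9\\
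$[4]$&16&18&2.7315&74215&18&0&$-797$\\
\bottomrule
\end{longtable}}

\subsection{The lower bound}

For $s,s'\geq1$, define
\[
 A(s,s')=\frac{1-2.05\,\zeta+4\zeta^2}{1+2.05\,\zeta+4\zeta^2},\qquad\zeta=\frac{s'-s}{s+s'-1}.
\]
Then $A>0$ and $A(s,s')A(s',s)=1$. We first treat the vertices outside $S$.

\begin{lemma}\label{lem:ext}
If $y\in\Z^9$ and $s=|y|^2\geq17$, then
$W:=\sum_{y'\sim y}\bigl(1-A(s,|y'|^2)\bigr)\geq11.88/s$.
\end{lemma}

\begin{proof}
Put $\sigma=s-\frac12\geq16.5$, and attach to the neighbour $y\pm e_j$ the number $\xi=(1\pm2y_j)/\sigma$. Then $\zeta=\xi/(2+\xi)$. Let $b=2.025$, $c=1.7625$ and $P(\xi)=1+b\xi+c\xi^2$, which is positive on $\R$. Division gives
\[
 1-A=\frac{2.05\,\xi(1+\xi/2)}{P(\xi)}
 =2.05\,\xi-a_2\xi^2+a_3\xi^3+\frac{(ca_2-ba_3)\xi^4-ca_3\xi^5}{P(\xi)},
\]
where $a_2=3.12625$ and $a_3=2.71753125$. Here $ca_2-ba_3>0$ and $ca_3<4.79$. Summing over the $18$ neighbours, we have
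\[
 \sum\xi=\frac{18}\sigma,\qquad\sum\xi^2=\frac{8\sigma+22}{\sigma^2},\qquad
 \sum\xi^3=\frac{24\sigma+30}{\sigma^3}.
\]
We claim that for $1\leq k^2\leq s$ and $\xi_\pm=(1\pm2k)/\sigma$,
\begin{equation}\label{eq:pair}
 \frac{\xi_+^5}{P(\xi_+)}+\frac{\xi_-^5}{P(\xi_-)}\leq\frac{25k^2}{s\,\sigma^3}.
\end{equation}
Each of the at most eight zero coordinates of $y$ contributes at most $2\sigma^{-5}$ to $\sum\xi^5/P(\xi)$. So the claim gives $\sum\xi^5/P(\xi)\leq25\sigma^{-3}+16\sigma^{-5}\leq25.06\,\sigma^{-3}$, and hence
\[
 W\geq\frac{11.89}\sigma-\frac{3.55675}{\sigma^2}-\frac{38.52}{\sigma^3}.
\]
Using $1/s\leq\sigma^{-1}-\frac12\sigma^{-2}+\frac14\sigma^{-3}$, we conclude that
\[
 \sigma^3\Bigl(W-\frac{11.88}s\Bigr)\geq0.01\,\sigma^2+2.38325\,\sigma-41.49>0\qquad(\sigma\geq16.5).
\]

It remains to prove \eqref{eq:pair}. Put $\epsilon=2/\sigma\leq1/8$ and $t=(4k^2-1)/(2\sigma)\in(0,2.04]$. Then $\xi_++\xi_-=\epsilon$ and $\xi_+\xi_-=-\epsilon t$. The right side of \eqref{eq:pair} equals $\frac{25}{16}\epsilon^3(t+\epsilon/4)/(1+\epsilon/4)$. The left side equals $\epsilon^3U/V$, where
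\begin{align*}
 U&=\epsilon^2+(5\epsilon-b\epsilon^2)t+(5-4b\epsilon+c\epsilon^2)t^2-(2b-3c\epsilon)t^3\\
 &\leq\epsilon^2+t\bigl[5\epsilon+(5-7.8\epsilon)t-(4.05-5.3\epsilon)t^2\bigr],\\
 V&=P(\xi_+)P(\xi_-)=1+\epsilon\bigl(b-(b^2-2c)t\bigr)+c\epsilon^2P(-t)\\
 &\geq1+\epsilon(2.025-0.6t)\geq(1+\epsilon/4)\bigl(1+\epsilon(1.7-0.6t)\bigr).
\end{align*}
As $1.7-0.6t>0$ and $\epsilon^2\leq\frac{25}{16}\cdot\frac\epsilon4$, it is enough to check that
\[
 5\epsilon+(5-7.8\epsilon)t-(4.05-5.3\epsilon)t^2\leq\tfrac{25}{16}\bigl(1+\epsilon(1.7-0.6t)\bigr).
\]
This inequality is affine in $\epsilon$. At $\epsilon=0$ and $\epsilon=1/8$ it reads
\[
 4.05\,t^2-5t+1.5625\geq0,\qquad 3.3875\,t^2-4.1421875\,t+1.26953125\geq0,
\]
and both discriminants are negative.
\end{proof}

\begin{proof}[Proof that $c_9\geq11.88$]
Let $v$ be the positive function on $S$ given in Table~\ref{tab}. For neighbours $y,y'\in X$, put $a_{yy'}=v(y')/v(y)$ if both lie in $S$, and $a_{yy'}=A(|y|^2,|y'|^2)$ otherwise. Since $a_{yy'}>0$ and $a_{yy'}a_{y'y}=1$,
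\[
 \bigl(f(y)-f(y')\bigr)^2\geq(1-a_{yy'})f(y)^2+(1-a_{y'y})f(y')^2.
\]
For $f\in C_c(X)$, an edge from $y$ to the origin contributes $f(y)^2$ to $E(f)$. Therefore
\[
 E(f)\geq\sum_{y\in X}\Bigl(18-\sum_{y'\in X,\ y'\sim y}a_{yy'}\Bigr)f(y)^2.
\]
We show that the bracket is at least $11.88/|y|^2$. For $y\notin S$ this is Lemma~\ref{lem:ext}. For $y\in S$ it is the inequality
\begin{equation}\label{eq:core}
 d(y)v(y)-\sum_{y'\in S,\ y'\sim y}v(y')\geq0,\qquad
 d(y):=18-\frac{11.88}{|y|^2}-\sum_{y'\sim y,\ |y'|^2\geq17}A(|y|^2,|y'|^2).
\end{equation}
Table~\ref{tab} lists $d$ rounded down to four decimals. Its column $r$ is the integer part of the left side of \eqref{eq:core}, computed with this rounded value. For instance, on the class $[2^2,1^6]$ we have $d=18-11.88/14-6A(14,17)-2A(14,19)>12.0309$, and
\[
 12.0309\cdot49889-2\cdot42848-6\cdot58888-2\cdot80591=3.5701.
\]
Every entry of the column $r$ is positive, so \eqref{eq:core} holds.
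\end{proof}

\subsection{The upper bound}

Let $g_a(y)=e^{-a|y|^2}$, and define $F=\int_0^{1/2}a\,g_a\,da$ on all of $\Z^9$. Explicitly,
\begin{equation}\label{eq:F}
 F(0)=\frac18,\qquad F(y)=\frac{1-(1+s/2)e^{-s/2}}{s^2}\quad\text{for }s=|y|^2>0.
\end{equation}
The next lemma follows the treatment in \cite{JS} of the same integral over $[0,1/12]$. We write $E(\cdot,\cdot)$ and $H(\cdot,\cdot)$ for the bilinear forms.

\begin{lemma}\label{lem:F}
We have $E(F)<177.437$ and $H(F)>14.1783$.
\end{lemma}

\begin{proof}
Double integrals are over $0<a,b<\frac12$. Put $t=a+b\leq1$ and $\mu=ab/t\leq\frac14$. By Tonelli's theorem,
\[
 E(F)=\iint ab\,E(g_a,g_b),\qquad H(F)=\iint ab\,Z(t),\qquad
 Z(t):=\sum_{y\neq0}\frac{e^{-t|y|^2}}{|y|^2}.
\]
We have $\iint ab=1/64$ and $\iint ab\,t=1/96$. By symmetry and the substitution $b=a(w^{-2}-1)$ on $b<a$,
\begin{align*}
 J_0&:=\iint ab\,t^{-7/2}=2^{5/2}\int_{1/\sqrt2}^1w^2(1-w^2)\,dw,\\
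 J_k&:=\iint ab\,t^{-9/2}\mu^k=\frac{2^{7/2-k}}{2k-1}\int_{1/\sqrt2}^1w^4(1-w^2)^{k+1}\,dw\qquad(k=1,2,3).
\end{align*}
With errors below $10^{-8}$, the values of $J_0,J_1,J_2,J_3$ are
\[
 0.28758057,\qquad0.05874550,\qquad0.00344656,\qquad0.00039590.
\]
Also $172.65311<\pi^{9/2}<172.65313$. For $\theta(x)=\sum_{k\in\Z}e^{-t(k+x)^2}$, Poisson summation gives
\[
 (1-\delta)\sqrt{\pi/t}\leq\theta(x)\leq\theta(0)=(1+\delta)\sqrt{\pi/t},\qquad
 \delta:=2\sum_{j\geq1}e^{-\pi^2j^2/t}.
\]
Each term of $t^{-9/2}\delta$ increases on $(0,1]$, so $\delta\leq t^{-9/2}\delta<1.04\cdot10^{-4}$.

Completing the square, and using $1-e^{-\mu}<0.23$, we obtain
\begin{align*}
 E(g_a,g_b)&=18\,\theta(0)^8\bigl(\theta(0)-e^{-\mu}\theta(a/t)\bigr)
 \leq18(\pi/t)^{9/2}(1+\delta)^8(1-e^{-\mu}+2\delta)\\
 &\leq18(\pi/t)^{9/2}(1-e^{-\mu}+4\delta)
 \leq18(\pi/t)^{9/2}\Bigl(\mu-\frac{\mu^2}2+\frac{\mu^3}6\Bigr)+1.3.
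\end{align*}
Hence $E(F)\leq18\pi^{9/2}(J_1-J_2/2+J_3/6)+1.3/64<177.437$.

Next, $-Z'(t)=\theta(0)^9-1\geq(\pi/t)^{9/2}-1$, and the vertices of $S$ alone contribute more than $49.16$ to $Z(1)$. Thus $Z(t)\geq49.16+\frac27\pi^{9/2}(t^{-7/2}-1)+t-1$, and
\[
 H(F)\geq\frac27\pi^{9/2}\Bigl(J_0-\frac1{64}\Bigr)+\frac1{96}+\frac{48.16}{64}>14.1783.\qedhere
\]
\end{proof}

\begin{proof}[Proof that $c_9\leq11.9003$]
Let $\psi$ be the function on $S\cup\{0\}$ given in Table~\ref{tab}, extended by zero. Put $\varphi=10^{-5}\psi$ and $f=F+\varphi$, so that $f(0)=0$. The following four quantities are finite sums over the rows of the table, with $F$ given by \eqref{eq:F}. With errors below $10^{-4}$,
\begin{align*}
 E(\varphi)&=\sum\varphi\,\Delta\varphi\approx146.8391,&
 H(\varphi)&=\sum_S\frac{\varphi^2}{|y|^2}\approx11.3458,\\
 E(F,\varphi)&=\sum\varphi\,\Delta F\approx36.8759,&
 H(F,\varphi)&=\sum_S\frac{F\varphi}{|y|^2}\approx3.9617.
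\end{align*}
Together with Lemma~\ref{lem:F}, this gives
\[
 \frac{E(f)}{H(f)}<\frac{177.437+2\cdot36.876+146.840}{14.1783+2\cdot3.9616+11.3457}
 =\frac{398.029}{33.4472}<11.9003.
\]
Finally, $f$ tends to zero at infinity, so $f_\varepsilon=(|f|-\varepsilon)_+$ belongs to $C_c(X)$ for every $\varepsilon>0$. We have $E(f_\varepsilon)\leq E(f)$, and $H(f_\varepsilon)\to H(f)$ as $\varepsilon\downarrow0$ by monotone convergence. Hence $c_9\leq E(f)/H(f)$.
\end{proof}

\end{document}
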